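\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\tilt}{\operatorname{\mathsf{tilt}}}
\newcommand{\Kb}{\mathsf{K}^{\rm b}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\hb}{\mathsf{b}}
\newcommand{\tw}{\mathsf{t}}
\newcommand{\ol}{\overline}

\begin{document}
\title{Classification of tilting-connected Brauer graph algebras}
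\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tilting complex, tilting mutation, Brauer graph algebra, ribbon graph}

\begin{abstract}
We classify the tilting complexes of arbitrary length over a Brauer graph algebra by graded dissections of the surface of its ribbon graph. We show that the algebra is tilting-connected except when its graph has at least two edges and all of them have the same endpoints.
\end{abstract}
\maketitle

\section{Introduction}

Tilting complexes over a symmetric algebra are easy to produce and hard to list. Any indecomposable summand of one can be exchanged by mutation \cite{AI}, and the algebra is called \emph{tilting-connected} if these exchanges lead from the algebra itself to every basic tilting complex. The usual way to establish this property is to prove a stronger one, tilting-discreteness, which bounds the number of tilting complexes of each length \cite{A1}.

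Adachi, Aihara and Chan \cite{AAC} carried this out for Brauer graph algebras. They classified the two-term tilting complexes, and deduced that the algebra is tilting-discrete exactly when its graph has no even cycle and at most one odd cycle. They left open whether any other Brauer graph algebra is tilting-connected. The known evidence was negative. Aihara, Grant and Iyama had found that the algebra of the digon is not tilting-connected, and Aihara \cite{A2} has recently extended this to all graphs with at least two edges which either have one vertex, or have two vertices and are bipartite. We call these graphs \emph{parallel}, since all their edges have the same endpoints.

We prove that there are no other exceptions. On the way we remove the restriction to two terms from the classification in \cite{AAC}.

\begin{theorem}
Let $\G$ be a Brauer graph, with arbitrary multiplicities, and let $\Lambda_\G$ be its algebra over an algebraically closed field.
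\begin{enumerate}[\rm(1)]
\item {\rm(Theorem \ref{connected})} $\Lambda_\G$ is tilting-connected if and only if $\G$ is not parallel. In particular, it is tilting-connected whenever $\G$ has at least three vertices.
\item {\rm(Theorem \ref{classification})} The basic tilting complexes of $\Lambda_\G$ are in bijection with the graded dissections of the surface of $\G$.
\item {\rm(Corollary \ref{kauer})} If $\G$ is not parallel, then the basic algebras derived equivalent to $\Lambda_\G$ are those of the Brauer graphs obtained from $\G$ by Kauer moves.
\end{enumerate}
\end{theorem}

Several other statements of \cite{AAC} have already been extended. Brauer graph algebras are closed under derived equivalence \cite{AZ}, and they have been classified up to derived equivalence \cite{OZ}. That classification uses $A_\infty$-categories and does not produce sequences of Kauer moves. Indeed, Kauer moves do not always suffice; see the final remarks of \cite{OZ}. They do suffice in genus zero, by Antipov \cite{An}, so the new content of (3) is in positive genus. The poset of all tilting complexes was shown to be independent of the multiplicities by Eisele \cite{Ei} under mild restrictions; he also reports an unrestricted version due to Gnedin. We recover this as a by-product.

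Our approach has an algebraic half and a topological half. We first lift pretilting complexes to the ribbon graph order, by the method of Rickard \cite{R}, Eisele \cite{Ei} and Gnedin \cite{Gn}. Complexes over the order are described by curves, as for gentle algebras \cite{HKK,OPS}, and part (2) is modelled on the description of silting objects in \cite{APS}. The line field we use is that of \cite{OZ}. Dissections and their flips are versions of the mixed-angulations of \cite{BMQS}, where the device of collapsing a subsurface also appears.

The main work is to connect any two graded dissections by flips. Let $\NN$ be the group of braids of the vertices whose total homology class is zero. We show that, up to shift, $\NN$ permutes the flip classes transitively and also fixes one of them. This resembles the monodromy problem for strata of differentials treated in \cite{CS}, although we use no results on strata. The input from representation theory which replaces tilting-discreteness is the connectedness of the support $\tau$-tilting graph of a gentle algebra \cite{FGLZ}.

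Section \ref{sec-comb} sets up the combinatorics and states the theorem on flips. Section \ref{sec-prelim} collects the algebraic background, and Section \ref{sec-dict} translates between the two. The theorem on flips is proved in Section \ref{sec-proof}, and the results above are deduced in Section \ref{sec-app}.

\section*{Convention}
\begin{enumerate}[(1)]
\item The field $\Bbbk$ is algebraically closed. Ribbon graphs are connected and their cyclic orderings are counter-clockwise. Modules are right modules.
\item We use the notation of \cite{AAC}: an edge is a pair $E=\{e,\ol e\}$ of half-edges, $P_E$ is its projective module, $[e]$ is the Brauer cycle at $e$, and $\mathfrak m$ is the multiplicity function. Maps between projectives run clockwise around the vertices.
\item We write $X\geq Y$ if $\Hom(X,Y[i])=0$ for all $i>0$, and call $X$ \emph{presilting} if $X\geq X$. We write $\Hom^*$ for morphisms of all degrees.
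\item Arcs are taken up to isotopy. Disjoint arcs may share endpoints. A \emph{leaf} is a vertex of valency one.
\end{enumerate}

\section{Ribbon graphs and graded dissections}\label{sec-comb}

\begin{definition}
A \emph{decorated surface} is a closed connected oriented surface $\Sigma$, of genus $g$, with the following data.
\begin{enumerate}[(1)]
\item Disjoint non-empty finite sets $V$ of \emph{vertices} and $F$ of \emph{face points}. Together these are the \emph{marked points}.
\item A line field $\eta$ on $\Sigma\setminus(V\cup F)$, which is radial near $V$ and has index $-k_x/2$ at $x\in F$, where $k_x\geq-1$.
\end{enumerate}
We put $k_v=-2$ for $v\in V$. A face point $x$ is \emph{odd} if $k_x$ is odd.
\end{definition}

A ribbon graph $\G$ gives a decorated surface. Embed $\G$ cellularly, put a point in each face, and take $\eta$ tangent to the edges and transverse to the dual edges. Then $k_x+2$ is the perimeter of the face of $x$, and $\eta$ is orientable if and only if $\G$ is bipartite.

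A \emph{curve} is an immersed path without contractible kinks which has its ends in $V$ and otherwise avoids the marked points. An \emph{arc} is a curve without self-crossings. When we say so, arcs may also end at other points. The \emph{winding number} $w(\gamma)\in\Z$ of an oriented curve, or of a closed curve, counts the counter-clockwise half-turns of its tangent relative to $\eta$.

Cutting $\Sigma$ along disjoint arcs produces compact \emph{regions}, whose boundaries consist of \emph{sides} and \emph{corners}. Sides are oriented with the region on their left. We use three standard rules, the last being the Poincar\'e--Hopf formula.
\begin{itemize}
\item[(W1)] If $\gamma$ ends at $v$ and $\alpha$ starts at $v$, then their concatenation, pushed off $v$, has winding number $w(\gamma)+w(\alpha)\pm1$. The sign is $+$ when $v$ lies on its right. For adjacent ends of disjoint arcs, we say that $\gamma$ \emph{slides} along $\alpha$.
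\item[(W2)] Moving a curve across a marked point $z$ changes $w$ by $\pm k_z$, according to the direction of the move.
\item[(W3)] A region $R$ with sides $\gamma_1,\dots,\gamma_p$ satisfies
$\sum_i w(\gamma_i)=2\chi(R)-p+\sum_z k_z$, where $z$ runs over the marked points in its interior.
\end{itemize}

\begin{definition}
A \emph{graded graph} $\Gamma$ is a non-empty set of disjoint, pairwise non-isotopic arcs, together with an integer $d(v)$ for each of their endpoints $v$, such that $w(\gamma)=d(v)-d(u)$ for every edge $\gamma$ from $u$ to $v$. Its \emph{shift} $\Gamma[1]$ has grading $d-1$. Inclusions of graded graphs are required to respect $d$.

A \emph{face} is a disc region whose interior contains one face point and no vertex. A \emph{graded dissection} is a graded graph all of whose regions are faces.
\end{definition}

Thus $\G$, with $d=0$, is a graded dissection of its own surface. Conversely, a graded dissection $\Gamma$ of any decorated surface is a ribbon graph, and by (W1) its grading determines all winding numbers. After subtracting $d$ from all gradings, we may therefore regard $\Sigma$ as the surface of $\Gamma$.

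If $\eta$ is orientable, then the parity of $w(\gamma)$ depends only on the endpoints of $\gamma$, and every graded graph is bipartite.

\begin{lemma}\label{count}
A graded graph has at most $n=|V|+|F|-\chi(\Sigma)$ edges, with equality if and only if it is a dissection. Each of its regions contains a face point.
\end{lemma}
\begin{proof}
The left-hand side of (W3) vanishes. A region without face points would therefore be an unmarked digon, which is impossible. Hence each region, with its interior marked points removed, has Euler characteristic at most $0$, with equality only for faces. These Euler characteristics add up to $|\Gamma|-n$.
\end{proof}

\begin{definition}
Let $\Gamma_0\subseteq\Gamma$ be graded graphs. Cut along $\Gamma_0$, and turn each boundary component forward by one side, using a homeomorphism supported in a collar. Apply this to the edges outside $\Gamma_0$, and lower $d$ by one at the vertices not on $\Gamma_0$. By (W1) the result is a graded graph, the \emph{rotation} $\rho_{\Gamma_0}\Gamma$.

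If $\Gamma$ has at least two edges, its \emph{flip} at an edge $E$ is $\rho_{\Gamma\setminus E}\Gamma$. We write $\sim$ for the equivalence relation on graded dissections generated by flips.
\end{definition}

On abstract ribbon graphs a flip is a Kauer move. As it is induced by a homeomorphism, $\rho_{\Gamma_0}$ commutes with flips outside $\Gamma_0$. If $\Gamma_0$ is a single arc $L$ with distinct endpoints, then $\rho_L$ acts on arcs as the half twist along $L$, which we denote by $\hb_L$.

\begin{lemma}\label{oneedge}
Let $R$ be a region of a graded graph $\Gamma_0$, of one of the following kinds:
\begin{enumerate}[\rm(i)]
\item a disc with two face points and no vertex;
\item an annulus with one face point and no vertex;
\item a disc with one face point and one vertex.
\end{enumerate}
Then the graded arcs which cut $R$ into faces form one non-empty $\rho_{\Gamma_0}$-orbit. In particular, two graded dissections with at least two edges which differ in one graded edge are related by iterated flips at that edge.
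\end{lemma}
\begin{proof}
In (i), let $x,y$ be the face points, so that $R$ has $p=k_x+k_y+2$ sides. An arc separating them cuts off $x$ together with $j$ sides, where $0\leq j\leq p$, and $j$ determines it up to rotation. By (W3) it is graded exactly when $j=k_x+1$.

In (ii), the arc joins the two boundary components, and is unique up to sliding its ends. By (W1), the position of one end determines that of the other. In (iii), the arc joins the vertex to the boundary. Every position of its outer end is allowed, and determines $d$ at the vertex.
\end{proof}

Our main combinatorial result is the following. It is proved in Section \ref{sec-proof}.

\begin{theorem}\label{flipthm}
Suppose that $|V|\geq3$, or that $|V|=2$ and $\eta$ is not orientable. Then $\Gamma\sim\Gamma'$ for any two graded dissections $\Gamma,\Gamma'$.
\end{theorem}

\section{Algebraic preliminaries}\label{sec-prelim}

\subsection{Tilting theory}
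Let $\Lambda$ be a finite dimensional symmetric algebra. Presilting and pretilting complexes over $\Lambda$ coincide \cite{AI}. We write $\tilt\Lambda$ for the poset of basic tilting complexes.

\begin{proposition}\label{known}
\begin{enumerate}[\rm(1)]
\item A basic two-term pretilting complex with $|\Lambda|$ indecomposable summands is tilting. Two such complexes which differ in one summand are related by an irreducible mutation.
\item Let $e$ be an idempotent such that $\Lambda/\Lambda e\Lambda$ is a product of gentle algebras. Then any two two-term tilting complexes with summand $e\Lambda$ are joined by irreducible mutations which keep $e\Lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) is in \cite{AIR}. By \cite{AIR} and Jasso's reduction \cite{J}, the complexes in (2) correspond, compatibly with mutation, to the support $\tau$-tilting modules of $\Lambda/\Lambda e\Lambda$. The mutation graph of support $\tau$-tilting modules of a finite dimensional gentle algebra is connected \cite{FGLZ}; see also \cite{HZZ}.
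\end{proof}

The next lemma is a form of silting reduction \cite{AI}. We include a direct proof.

\begin{lemma}\label{complement}
Let $T=M\oplus P$ be a basic tilting complex with $P$ indecomposable.
\begin{enumerate}[\rm(1)]
\item Let $S$ be a bounded complex with $\Hom^*(M,S)=0$ and $\dim\Hom^*(P,S)=1$. A perfect complex $X$ lies in $\thick M$ if and only if $\Hom^*(X,S)=0$.
\item If $X\notin\add M$ is indecomposable and $M\oplus X$ is pretilting, then $M\oplus X$ is an iterated mutation of $T$ at $P$. In particular it is tilting.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Over $\End(T)$, the complex $S$ becomes a shift of the simple top of $P$. So $\Hom^*(X,S)$ counts the occurrences of $P$ in the minimal form of $X$.

(2) Let $S$ correspond to that simple module. Let $T_t=M\oplus P_t$, for $t\in\Z$, be the iterated mutations. By the exchange triangles, $S[t]$ becomes the simple top of $P_t$ over $\End(T_t)$.

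Write $X$ as a minimal complex over $\End(T_t)$. An extreme term of $X$ in non-zero degree has no summand in $\add M$, because $M\oplus X$ is pretilting. As $X\notin\add M$, it follows that $\Hom^*(X,S)\neq0$. Choose $t$ minimal with $\Hom(X,S[t])\neq0$. Then $P_t$ occurs in degree $0$ and in no positive degree, so the top degree of $X$ is $0$. If its bottom degree were $-r<0$, both extreme terms would contain $P_t$, giving a non-zero map $X\to X[r]$. Hence $X=P_t$.
\end{proof}

\subsection{Ribbon graph orders and their complexes}
For each vertex $v$ of $\G$, take the completed path algebra of the cyclic quiver on the half-edges at $v$. Let $\widetilde\Omega$ be the product of these hereditary algebras. The \emph{ribbon graph order} is the subalgebra
\[
\Omega=\bigoplus_{E=\{e,\ol e\}}\Bbbk(1_e+1_{\ol e})\oplus\operatorname{rad}\widetilde\Omega .
\]
It does not depend on $\mathfrak m$. Choose signs with $\epsilon(\ol e)=-\epsilon(e)$, and put $z=\sum_e\epsilon(e)[e]^{\mathfrak m(s(e))}$, where $s(e)$ is the vertex of $e$. Then $z$ is a non-zero-divisor, and $za=\nu(a)z$, where $\nu$ is conjugation by $\sum_e\epsilon(e)1_e$. The Brauer relations say that $\Lambda_\G=\Omega/z\Omega$.

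The dual graph $\G^*$ cuts $\Sigma$ into discs $D_v$, one for each vertex. Put a curve in minimal position with $\G^*$. To each crossing with a dual edge $E^*$, attach the projective $\Omega$-module of $E$. Between consecutive crossings the curve turns around some vertex $v$. To this segment attach the corresponding path in the cycle at $v$, directed clockwise. This defines a \emph{string complex}, up to shift. By (W1), fixing the shift amounts to grading the curve, the value of $d$ at an end being the degree of the term at that end.

\begin{proposition}[{\cite{BD}, \cite{BT}}]\label{strings}
The indecomposable objects of $\Kb(\proj\Omega)$ are the string complexes, which correspond bijectively to graded curves, and the band complexes.
\end{proposition}

A band complex is built in the same way from a closed curve and an invertible Jordan block. The block of twice the size gives a non-split self-extension. Hence band complexes are not presilting.

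\section{Pretilting complexes via graded graphs}\label{sec-dict}

For a graded graph $\Gamma$ on the surface of $\G$, let $X_\Gamma$ be the sum of the string complexes of its edges. Put $T_\Gamma=X_\Gamma/X_\Gamma z$, a complex over $\Lambda=\Lambda_\G$.

\begin{lemma}\label{presilting}
The non-zero basic presilting complexes over $\Omega$ are exactly the $X_\Gamma$.
\end{lemma}
\begin{proof}
Let $X,Y$ be the string complexes of graded curves $\gamma,\delta$. Let $C^r$ have as basis the pairs $(p,q)$, where $p\in\gamma$ and $q\in\delta$ are crossings with the same dual edge and $\deg q-\deg p=r$. A map of the induced projective $\widetilde\Omega$-modules is defined over $\Omega$ exactly when its scalar components at $e$ and $\ol e$ agree for all $e$. This gives an exact sequence of complexes
\[
0\to\Hom^\bullet_\Omega(X,Y)\to\Hom^\bullet_{\widetilde\Omega}(X\widetilde\Omega,Y\widetilde\Omega)\to C^\bullet\to0,
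\]
in which $C^\bullet$ has zero differential. Write $\theta^r$ for the map induced on cohomology by the last arrow. Then $\Hom(X,Y[r])$ is an extension of $\ker\theta^r$ by $\operatorname{coker}\theta^{r-1}$.

The complex $X\widetilde\Omega$ is the direct sum of the segments into which $\G^*$ cuts $\gamma$. Pass to the universal cover of $D_v\setminus\{v\}$, and number its sides clockwise. A segment is then the resolution $Q_i\to Q_j$ of an interval module $(i,j]$. For an end segment we put $i=-\infty$ and $Q_i=0$. From $(i,j]$ to $(i',j']$ there is a one-dimensional space of homomorphisms if $i\leq i'<j\leq j'$, a one-dimensional space of extensions if $i'<i\leq j'<j$, and nothing else. So the source of $\theta$ has a topological basis consisting of the following maps.
\begin{enumerate}[(a)]
\item The identity of two equal segments.
\item For two unequal segments meeting a common side, a map whose only scalar component is at that side. It exists in exactly one of the two directions. The direction is given by the order of the segments along that side when they are drawn disjointly.
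\item Maps without scalar components. Two segments which cross and have no common side give one in each direction, of degrees adding up to $1$. The others are maps between end segments. Any two ends at the same vertex give such maps in both directions.
\end{enumerate}

The maps (c) lie in $\ker\theta$. The rest of $\theta$ splits into blocks, one for each maximal stretch along which $\gamma$ and $\delta$ run parallel. A stretch containing $l$ pairs $(p,q)$, all of degree $r$, has $l-1$ maps (a) linking consecutive pairs. It has at most one further map at each extremity. If there are two further maps, the block has a one-dimensional kernel and no cokernel. If there is one, it is bijective. If there are none, it has a one-dimensional cokernel and no kernel.

Suppose the curves diverge at both extremities. By (b), there is exactly one further map if and only if they do not cross along the stretch. If they do cross, there are two in one direction and none in the other. This gives morphisms in opposite directions whose degrees add up to $1$. If instead the curves end together at an extremity, there is a further map there, so the block has no cokernel.

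Thus every crossing yields a non-zero morphism of positive degree in one of the two directions. All other morphisms come from two ends at a common vertex, and their degree is the difference of the gradings of these ends; such morphisms exist in both directions. So a sum of string complexes is presilting if and only if its curves have no crossings, including self-crossings, and their gradings agree at each vertex. Now apply Proposition \ref{strings}.
\end{proof}

The following lifting argument is that of \cite{R,Ei,Gn}, adapted to the normal element $z$.

\begin{lemma}\label{lift}
Reduction $X\mapsto\ol X=X/Xz$ is a bijection from isomorphism classes of presilting complexes over $\Omega$ to those over $\Lambda$. It preserves and reflects $\geq$.
\end{lemma}
\begin{proof}
We first check that presilting complexes are invariant under twisting by $\nu$. Over $\Omega$ this holds because string complexes are invariant under rescaling arrows. Over $\Lambda$, a complex $T$ with $\Hom(T,T[1])=0$ has an open orbit in the variety of differentials on its terms (cf.\ \cite{HS}). Now $\nu$ lies in the torus of conjugations by the elements $\sum_e t_e1_e$ with $t_e\in\Bbbk^\times$. All twists of $T$ by this torus have open orbits, and the torus is connected, so they are all isomorphic.

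Let $X,Y$ be perfect complexes over $\Omega$. If $Y$ is presilting, then $Yz\cong Y$. If also $X\geq Y$, the sequence $0\to Yz\to Y\to\ol Y\to0$ shows that $\ol X\geq\ol Y$ and that $\Hom(X,Y)\to\Hom(\ol X,\ol Y)$ is onto. Conversely, suppose that $\ol Y$ is presilting and $\ol X\geq\ol Y$. All quotients $Yz^i/Yz^{i+1}$ are isomorphic to $\ol Y$, so $X\geq Y$ by completeness. These facts give everything except bijectivity. They also show that an isomorphism between the reductions of presilting complexes lifts, and the lift is invertible by Nakayama's lemma.

Finally, let $T$ be presilting over $\Lambda$. Lift its terms to projective $\Omega$-modules, and lift its differential to a map $\partial$. Suppose $\partial^2\equiv0$ modulo $z^i$. Modulo $z^{i+1}$, the map $\partial^2$ is a chain map from $T$ to a twist of $T[2]$ by a power of $\nu$, so it is null-homotopic. Subtracting a homotopy changes $\partial$ by a multiple of $z^i$ and makes $\partial^2\equiv0$ modulo $z^{i+1}$. The limit is a lift of $T$.
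\end{proof}

\begin{proposition}\label{dictionary}
\begin{enumerate}[\rm(1)]
\item The map $\Gamma\mapsto T_\Gamma$ is a bijection from graded graphs to non-zero basic pretilting complexes of $\Lambda$, under which edges correspond to indecomposable summands.
\item If $T_\Gamma$ is tilting, then $\Gamma$ is a dissection.
\item Suppose that $\G$ has at least two edges and $T_\Gamma$ is tilting. The iterated mutations of $T_\Gamma$ at one summand correspond exactly to the iterated flips of $\Gamma$ at the corresponding edge.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) follows from Lemmas \ref{presilting} and \ref{lift}, part (2) from Lemma \ref{count}, and part (3) from Lemmas \ref{oneedge} and \ref{complement}(2).
\end{proof}

We draw two combinatorial consequences. In both proofs we regard $\Sigma$ as the surface of $\Gamma$, and let $\Lambda=T_\Gamma$ be the Brauer graph algebra of $\Gamma$ with all multiplicities equal to one.

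\begin{lemma}\label{rotation}
Let $\Gamma$ be a graded dissection and $\Gamma_0\subseteq\Gamma$ a graded subgraph. Suppose that every vertex not on $\Gamma_0$ is a leaf of $\Gamma$. Then $\Gamma$ and $\rho_{\Gamma_0}\Gamma$ are related by flips outside $\Gamma_0$.
\end{lemma}
\begin{proof}
Let $e$ be the idempotent of $\Gamma_0$. Leaves contribute no arrows to the quiver of $\Lambda$, and the cycle around any other vertex passes through $e$. Hence $\Lambda/\Lambda e\Lambda$ has only the quadratic monomial Brauer relations, and is a product of gentle algebras. The complex of $\rho_{\Gamma_0}\Gamma$ is two-term and has the summand $e\Lambda$. Apply Propositions \ref{known} and \ref{dictionary}.
\end{proof}

\begin{lemma}\label{shift}
Let $\Gamma$ be a graded dissection consisting of an edge $L$ from a vertex $a$ to a leaf $c$, and further edges $E_1,\dots,E_m$, where $m\geq1$. Assume one of the following.
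\begin{enumerate}[\rm(i)]
\item All $E_i$ join $a$ to a third vertex $b$, and the clockwise order at $a$ is $L,E_1,\dots,E_m$.
\item All $E_i$ are loops, and the clockwise order at $a$ is $L,E_1,\dots,E_m,E_1,\dots,E_m$.
\end{enumerate}
Then $\Gamma\sim\rho_L\Gamma$ and $\Gamma\sim\Gamma[1]$.
\end{lemma}
\begin{proof}
In case (ii), the first claim is Lemma \ref{rotation}. In case (i), that lemma relates $\Gamma$ to $\Gamma'=\rho_{L\cup E_1}^2\Gamma$ by flips outside $L$. In $\Gamma'$ the vertex $b$ is a leaf. Hence $\Gamma\sim\Gamma'\sim\rho_L\Gamma'\sim\rho_L\Gamma$.

Write $P_i=P_{E_i}$. Let $u_i\colon P_L\to P_i$ be the path around $a$ to the first end of $E_i$. In case (ii), let $u_i'$ be the path to the second end. These paths form a basis of $\Hom(P_L,P_i)$. Define two-term complexes
\[
X_i=(P_L\xrightarrow{u_i}P_i),\qquad Z_i=(P_L\oplus P_L\xrightarrow{(u_i,u_i')}P_i),
\]
and consider the following list, omitting the $Z_i$ in case (i):
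\[
P_L,\ P_1,\dots,P_m,\ X_1,\dots,X_m,\ Z_1,\dots,Z_m,\ P_L[1].
\]
We claim that any $m+1$ consecutive terms form a tilting complex. We must check that $\Hom(A,B[1])=0$ for $A,B$ among these terms.

This is clear if $A$ is a projective module, which covers the first $m+1$ terms. It is also clear if every map $P_L\to B^0$ factors through the differential of $B$. That holds for $B=Z_j$, for $B=P_L[1]$, and in case (i) for $B=X_j$. Three cases remain.
\begin{itemize}
\item $(A,B)=(X_i,P_j)$ with $i\leq j$. Every map $P_L\to P_j$ factors through $u_i$.
\item $(A,B)=(X_i,X_j)$. Modulo $u_j$ only $u_j'$ remains, and it factors through $u_i$.
\item $(A,B)=(Z_i,X_j)$ with $i\leq j$. Composing $(u_i,u_i')$ with paths gives $(u_j',0)$. It also gives $(0,u_j')$ if $i<j$, and $(u_j,u_j')$ if $i=j$. These span all maps modulo those factoring through $u_j$.
\end{itemize}
The claim follows from Proposition \ref{known}(1). The last $m+1$ terms correspond to $\rho_L^{-1}\Gamma[1]$. Hence $\Gamma\sim\rho_L^{-1}\Gamma[1]\sim\Gamma[1]$.
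\end{proof}

\section{Proof of Theorem \ref{flipthm}}\label{sec-proof}

\subsection{Discs and annuli}
We will make repeated use of a standard surgery argument.

\begin{lemma}\label{star}
On a connected surface with marked points, let $O$ be a non-empty set of marked points, possibly on the boundary. Let $Z$ be a set of at least two other marked points in the interior. Any two arcs from $O$ to $Z$ are joined by a sequence of such arcs, in which consecutive arcs are disjoint and end at different points of $Z$.
\end{lemma}
\begin{proof}
Replacing one arc by a neighbour, we may assume that $\alpha$ and $\beta$ end at different points of $Z$. Suppose they cross. At the crossing nearest to the endpoint $z\in Z$ of $\beta$, push $\alpha$ along $\beta$ and across $z$. The new arc $\alpha'$ has fewer crossings with $\beta$. The arcs $\alpha,\alpha'$ bound a digon containing $z$, and an arc from $O$ to $z$ in this digon is a neighbour of both.
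\end{proof}

\begin{proposition}\label{region}
Let $\Gamma_0$ be a graded graph with a region $R$ which is a disc or an annulus, all other regions being faces. Then $\Gamma_0$ extends to a graded dissection, and any two extensions are related by flips outside $\Gamma_0$.
\end{proposition}
\begin{proof}
In this proof, a class means a class of extensions under flips outside $\Gamma_0$. In Steps 1--3 we assume that $R$ is a disc with at most one interior vertex, or an annulus with none. We use induction on the number $f$ of face points in $R$, for all decorated surfaces at once. The case $f=1$ is trivial or follows from Lemma \ref{oneedge}.

\emph{Step 1: collapsing.} Let $\delta$ be an arc in $R$ between distinct face points $x,y$ with $k_x+k_y\geq-1$. Collapsing $\delta$ gives a decorated surface $\Sigma/\delta$ with a face point of weight $k_x+k_y$. An extension $\Gamma'$ of $\Gamma_0$ in $\Sigma/\delta$ becomes an extension in $\Sigma$ on adding a diagonal $D$, as in Lemma \ref{oneedge}(i). We claim that all extensions obtained in this way lie in one class $[\delta]$.

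The choice of $D$ is immaterial by Lemma \ref{oneedge}. By induction it therefore suffices to lift a flip of $\Gamma'$ at an edge $E\notin\Gamma_0$. Suppose $E$ ends at a leaf $u$ of $\Gamma'$. The face at $u$ has at least three corners, only one of them at $u$, so we may rotate $D$ until it has no end at $u$. Now, whether or not there is such a leaf, Lemma \ref{rotation} applies to $\Gamma'\setminus E\subseteq\Gamma'\cup D$ and gives the required lift.

\emph{Step 2: $f=2$.} A disc without a vertex is covered by Lemma \ref{oneedge}. Otherwise, regard the interior vertex, if there is one, as a boundary component without sides. Let $x,y$ be the face points, with $k_x\geq k_y$. By (W3), $R$ has $k_x+k_y$ sides.

Every extension contains an arc $\alpha$ joining the two boundary components. Each graded arc of this kind determines a class, by Lemma \ref{oneedge}(i). By Step 1, with $\delta$ disjoint from $\alpha$, this class depends only on $\alpha$ up to sliding its ends. Up to such slides, any two arcs joining the two components are related by pushes across $x$ and $y$. An arc and its push across $x$ are disjoint and separate $x$ from $y$, so they also differ by a push across $y$. It is therefore enough to treat pushes across $y$.

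If $k_y\geq0$, slide the ends of the pushed arc $\beta$ so that $\alpha$, $\beta$ and $k_y$ sides of $R$ enclose $y$. By (W3), $\Gamma_0\cup\alpha\cup\beta$ is a graded dissection. If $k_y=-1$, draw a loop around the path of the push, based at the corner through which the flip moves an end of $\alpha$. There is one such corner on each side of $\alpha$. This loop and $\alpha$ extend $\Gamma_0$ to a graded dissection. Flipping $\alpha$ then pushes it across $y$, up to a slide.

\emph{Step 3: $f\geq3$.} Choose $x\in F\cap R$ of largest weight. By (W3), the weights of the face points in $R$ add up to at least $-1$. It follows that $k_x\geq0$, and that $k_x+k_y+k_{y'}\geq-1$ for any two further face points $y,y'$ of $R$. Every extension lies in $[\delta]$ for some $\delta$ starting at $x$. By Lemma \ref{star}, it suffices to compare disjoint arcs $\delta,\delta'$ from $x$ to distinct points $y,y'$.

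Collapse both arcs and choose an extension there. In $\Sigma$, the region containing $\delta\cup\delta'$ has $k_x+k_y+k_{y'}+2$ sides. Since $k_x\geq0$, it has two disjoint diagonals, dual to $\delta$ and $\delta'$, which cut off $y$ with $k_y+1$ sides and $y'$ with $k_{y'}+1$ sides. They are graded by (W3). The resulting dissection lies in both $[\delta]$ and $[\delta']$.

\emph{Step 4: more vertices.} We use induction on the number $m$ of interior vertices of $R$. Every extension contains an arc from $\partial R$ to an interior vertex. Such an arc has a unique grading, and determines a class by induction. If $m\geq2$, two disjoint such arcs to different vertices lie in a common extension, and Lemma \ref{star} finishes the proof.

It remains to treat an annulus with one vertex $u$. Fix $d(u)$. Any arc from $u$ to $\partial R$ can be given this grading by a unique sliding of its outer end. Two disjoint arcs to different boundary components then cut $R$ into a disc, so they lie in a common extension. Shrink the boundary components to points and apply Lemma \ref{star}. This shows that the class depends only on $d(u)$. Finally, choose a graded arc joining the two boundary components. The extensions containing it lie in one class, and they realise every value of $d(u)$.
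\end{proof}

This already proves Theorem \ref{flipthm} when $g=0$ and $V=\{a,c\}$. In that case the weights of the face points add up to zero. One of them is odd, as $\eta$ is not orientable, so $k_y=-1$ for some $y\in F$. Fix $d(a)$. By Proposition \ref{region}, an arc from $a$ to $c$ determines a flip class. So does an arc from $a$ to $y$, through the graded loop surrounding it. Two disjoint arcs of these two kinds determine the same class. By Lemma \ref{star}, the class of a dissection depends only on $d(a)$. By symmetry it also depends only on $d(c)$. All pairs $(d(a),d(c))$ occur among the extensions of such loops, so there is one class.

\medskip
From now on we are in one of two cases:
\begin{itemize}
\item[(A)] $|V|\geq3$, and either $g=0$ or $\eta$ is orientable;
\item[(B)] $|V|\geq2$, $g\geq1$, and $\eta$ is not orientable.
\end{itemize}

\subsection{Spines}
A \emph{spine} is a set of disjoint arcs whose only region is a disc. It need not meet every vertex. By Proposition \ref{region}, a graded spine $\Delta$ determines a flip class $[\Delta]$. Every class arises in this way, since every dissection contains a spine. The same proposition gives the following rule.
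\begin{itemize}
\item[(S)] Two graded spines have the same class if one contains the other, or if they have at least two edges and differ in only one graded edge.
\end{itemize}
Collapse a disc containing all the marked points not on $\Delta$. Then $\Delta$ becomes a graded dissection with one face, and all graded dissections of the collapsed surface are graded spines of $\Sigma$. So, by (S), \emph{Lemmas \ref{rotation} and \ref{shift} also give equalities of classes of spines}. We use them in this form without further comment.

Call a spine \emph{reduced} if it has two vertices in case (A), or one vertex in case (B). A reduced spine misses at least one vertex. In case (A), a reduced graded spine has no loops.

\begin{lemma}\label{reduced}
Every flip class is the class of a reduced graded spine.
\end{lemma}
\begin{proof}
Let $\Delta$ be a graded spine with too many vertices. It suffices to find a spine on the same vertices, in the same class, which has a leaf; we can then delete the edge at that leaf.

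Suppose first that $\Delta$ has two vertices, so that we are in case (B). If $\Delta$ is bipartite, there is an odd face point, since otherwise $\eta$ would be orientable. Push an edge across this point, and restore its grading by sliding one end along the other edges. This takes an odd number of slides, so it produces a loop. Thus we may assume that $\Delta$ is not bipartite. Flips preserve this property.

Among the spines flip equivalent to $\Delta$, choose one with a vertex $u$ of least possible valency, and suppose that $u$ is not a leaf. Let $E$ be an edge at $u$, chosen to be a loop if possible. Deleting $E$ leaves an annulus, and flipping $E$ advances both its ends around the boundary. If $E$ were a loop, some iterate would have an end away from $u$, contrary to minimality.

So there are no loops at $u$, and consecutive corners of the annulus are never both at $u$. By minimality, every iterate of $E$ has an end at $u$. Hence every second corner of each boundary component is at $u$. Thus every edge joins $u$ to another vertex. With two vertices this makes the spine bipartite. With three or more, it gives a vertex of smaller valency than $u$. Both are contradictions.
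\end{proof}

We next compare reduced spines after forgetting the vertices they miss. Fix $U\subset V$ and $d\colon U\to\Z$, and allow isotopies to cross $V\setminus U$. An arc $\gamma$ from $u\in U$ to $v\in U$ is \emph{even} if $w(\gamma)\equiv d(v)-d(u)$ modulo $2$, and \emph{odd} otherwise. This is well defined by (W2). The parity changes on sliding along an even arc, and on crossing an odd face point. It does not change on sliding along an odd arc.

A \emph{cut system} of a region is a set of disjoint arcs which cuts it into one disc. Cut systems, or spines, are \emph{even} if all their arcs are even. Two even ones are \emph{linked} if they are joined by a chain of even ones in which one arc changes at each step. We use the fact that any two cut systems, with ends free to move on the boundary, are related by slides of one arc along another \cite[Lemma 3.3]{HKM} and pushes of one arc across a face point.

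\begin{lemma}\label{even}
Let $S$ be a region of a non-empty set of disjoint even arcs which meets every point of $U$. Then $S$ has an even cut system. Any two are linked, except possibly when $\eta$ is not orientable, $S$ has no odd face point, and $\partial S$ is connected with exactly two sides.
\end{lemma}
\begin{proof}
We use induction on the size $r$ of a cut system. An odd non-separating arc becomes even on sliding an end along a side of $S$, which gives existence. Linkage is trivial for $r\leq1$, so let $r\geq2$.

Cutting along an even non-separating arc $\alpha$ leaves a region with at least three sides. By induction, the even cut systems containing $\alpha$ lie in one linkage class $[\alpha]$. We have $[\alpha]=[\beta]$ if $\alpha,\beta$ are disjoint and their union does not separate. The same holds if they are disjoint and enclose a disc between them: complete each by the same even cut system of the remaining region.

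\emph{Step 1: $[\alpha]$ does not change when the ends of $\alpha$ move on $\partial S$.} Each slide along a side changes the parity. So it suffices to compare even arcs $\alpha_1,\alpha_2$ obtained from one odd arc $\alpha$ by slides along sides $t_1,t_2$. Let $S'$ be $S$ cut along $\alpha$. Then $\alpha_i$ cuts off the corner $q_i$ of $S'$ between $t_i$ and a copy of $\alpha$. It is enough to find an even non-separating arc $\beta$ of $S'$ with no end at $q_1$ or $q_2$.

Suppose $q_1,q_2$ lie on different copies of $\alpha$. Choose a non-separating arc of $S'$ with an end on the component containing $t_1$, and slide its ends until it is even. Then slide any end at $q_i$ along the adjacent copy of $\alpha$. This preserves parity. It gives the required $\beta$, because the two copies have no common corner.

Suppose $q_1,q_2$ are the two ends of the same copy, and let $C$ be the other copy. If $C$ is adjacent to a side of $S$, then sliding along that side gives an arc $\alpha_3$ with $[\alpha_1]=[\alpha_3]=[\alpha_2]$, by the previous paragraph. So assume that $C$ is a whole boundary component. There are three possibilities.
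\begin{itemize}
\item $S$ has an odd face point. Push $C$ across it to get an even arc $\alpha_3$. It encloses a disc with each of $\alpha_1,\alpha_2$.
\item $S$ has a side $t\neq t_1,t_2$. Join $C$ to an end of $t$, and slide along $t$ if necessary, to get $\beta$.
\item Neither holds. By (W3) the number of sides is even, so $\partial S$ is connected with the two sides $t_1,t_2$. By hypothesis $\eta$ is orientable. An arc $\beta$ from $C$ to the corner between $t_1$ and $t_2$ has the same endpoints as $t_1$, and so is even.
\end{itemize}
Thus $[\alpha]$ is defined for every non-separating arc with free ends.

\emph{Step 2: $[\alpha]=[\beta]$ for any two arcs of a cut system.} If they meet no common boundary component, make them even independently. Otherwise choose a boundary interval $J$ between an end of $\alpha$ and an end of $\beta$ which contains no other end of either. Let $\gamma$ be their concatenation through $J$.

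Position the ends so that $\alpha$ is even. If $\beta$ is even, or if $J$ contains a side, we can make both arcs even and are done. Otherwise $\gamma$ is the slide of the odd arc $\beta$ along $\alpha$. It is then even, so $[\alpha]=[\gamma]$. Exchanging the roles of the two arcs, we get $[\alpha]=[\beta]$ or $[\beta]=[\gamma]$. In either case $[\alpha]=[\beta]$.

Since $r\geq2$, cut systems related by a slide or a push have an arc in common. So all the classes $[\alpha]$ coincide.
\end{proof}

\begin{lemma}\label{evenB}
In case {\rm(B)}, with $U=\{a\}$, any two even spines are linked.
\end{lemma}
\begin{proof}
Suppose there are odd face points. There are at least two, since the weights of all marked points add up to $4g-4$. Let $\delta$ be an arc from $a$ to one of them. By (W3), the loop surrounding $\delta$ is even. By Lemma \ref{even}, the even spines disjoint from $\delta$ are linked to each other. For disjoint arcs $\delta,\delta'$ to different odd points, the same lemma gives an even spine disjoint from both. Every spine is disjoint from some $\delta$, so Lemma \ref{star} applies.

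Suppose there are no odd face points. Every spine then has an even loop, since otherwise $\eta$ would be orientable. Cutting along an even non-separating loop $\alpha$ gives two boundary components, so $\alpha$ determines a linkage class by Lemma \ref{even}. All even loops of one spine determine the same class. Let a slide or a push replace an edge $E$ by $E'$. If the two spines have no even loop in common, then $E$ and $E'$ are both even. They are disjoint, and either their union does not separate or they enclose a disc. As in the previous proof, they determine the same class.
\end{proof}

Let $\BB$ be the braid group of the set $V$ in $\Sigma\setminus F$. It acts on arcs through mapping classes \cite{FM}. Let $h\colon\BB\to H_1(\Sigma;\Z)$ send a braid to the sum of its strands, and put $\NN=\ker h$. By (W2), every closed curve $\ell$ satisfies
\begin{equation}\label{change}
w(\phi\ell)-w(\ell)=\pm2\,h(\phi)\cdot\ell\qquad(\phi\in\BB),
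\end{equation}
with a fixed sign, where the dot is the intersection pairing.

A \emph{coarse class} is a class of graded dissections under flips and shifts. We write $\langle\Delta\rangle$ for that of a graded spine. Consider a mapping class which preserves $V$, fixes the points of $F$, and preserves the winding numbers of closed curves. By (W1), it takes a connected graded graph to a graph admitting a grading, unique up to shift. Hence it acts on coarse classes. This applies to the elements of $\NN$, and to Dehn twists along separating curves. Conversely, if $\phi\in\BB$ takes a graded spine to a graded spine, then $\phi\in\NN$ by \eqref{change}, because the cycles of a spine span $H_1(\Sigma;\Z)$.

\begin{proposition}\label{transitive}
The group $\NN$ acts transitively on the coarse classes.
\end{proposition}
\begin{proof}
Take reduced graded spines $\Delta,\Delta'$. Half twists lie in $\NN$, so in case (B) we may assume that both spines have the same vertex. In case (A), half twists act transitively on arcs with distinct endpoints. Indeed, two disjoint such arcs with exactly one common endpoint are related by the product of their half twists, and Lemma \ref{star} applies. So in case (A) we may assume that the spines share an edge. After a shift, their gradings agree.

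Forget the other vertices. Then $\Delta$ and $\Delta'$ are linked, by Lemma \ref{even} in case (A) and Lemma \ref{evenB} in case (B). We lift the chain, starting from $\Delta'$. At each step the new even edge crosses an annulus which contains a forgotten vertex. Pushing this vertex around the annulus changes the winding number of that edge by $\pm2$, and fixes the other edges. So each step lifts to graded spines, and preserves the class by (S).

We arrive at a graded spine which is isotopic to $\Delta$ once the other vertices are forgotten. It equals $\phi\Delta$ for some $\phi\in\BB$, and then $\phi\in\NN$.
\end{proof}

\begin{lemma}\label{realise}
In case {\rm(B)}, every ribbon graph of genus $g$ with one vertex and one face occurs as a graded spine.
\end{lemma}
\begin{proof}
Let $W$ be a regular neighbourhood of a reduced graded spine, with vertex $a$. The obstruction to orienting $\eta$ is a non-zero class in $H^1(W;\Z/2)$. It takes the value $1$ exactly on the even loops at $a$. Embed the given graph as a spine in $W$ based at $a$. The mapping class group of $(W,a)$ acts through the full symplectic group \cite{FM}, hence transitively on non-zero classes. So we can arrange that all edges are even. Make them graded one at a time, by pushing another vertex as in the previous proof.
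\end{proof}

\subsection{An invariant class}
A \emph{frame} consists of a closed disc $Y\subset\Sigma\setminus F$ containing $V$ in its interior, together with the following disjoint bands attached to $Y$:
\begin{itemize}
\item oriented bands $\beta_1,\dots,\beta_{2g}$, whose union with $Y$ has a disc as complement;
\item for each $x\in F$, a \emph{face band} with adjacent feet which surrounds $x$ only.
\end{itemize}
Let $\BB_Y\subseteq\NN$ be the group of braids inside $Y$. A \emph{passage} is a braid in which one strand runs once through one band, and everything else takes place in $Y$. The passages through a given band in a given direction form one double coset of $\BB_Y$. Together with $\BB_Y$, the passages generate $\BB$. The net numbers $h_j$ of passages through the bands $\beta_j$ are the coordinates of $h$.

Call the cosets $\phi\BB_Y$ \emph{chambers}, and join $\phi\BB_Y$ to $\phi\pi\BB_Y$ for each passage $\pi$. This gives a connected graph. We study it by removing peaks, in the manner of \cite{BB}. Part (2) below is close to the generation results for braid twist groups in \cite{QZ}.

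\begin{lemma}\label{cube}
\begin{enumerate}[\rm(1)]
\item The chambers with $h\in\{0,1\}^{2g}$ span a connected subgraph.
\item If $|V|\geq3$, then $\NN$ is generated by $\BB_Y$, one passage through each face band, and, for each $j$, the half twist along one arc which leaves $Y$ only to run once through $\beta_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the universal cover of the configuration space, the chambers are the components lying over the configurations in $Y$. A \emph{lead} is an arc in $Y$ from a vertex to a foot of a band. Sending the vertex along the lead and through the band reaches a neighbouring chamber, which depends only on the lead. All neighbours arise in this way. Call two leads \emph{independent} if they are disjoint and start at different vertices. They can then be used in either order, and so span a square in the graph.

(1) Take a path between two such chambers, and suppose that $h_j$ has maximum $M\geq2$ on it. Consider a step along which $h_j=M$. Its lead is independent of some lead which lowers $h_j$. Replace the step by the other three sides of their square. After this, $h_j$ reaches $M$ only at isolated peaks.

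By Lemma \ref{star}, the two descending leads at a peak are joined by a sequence of leads to the same foot, in which consecutive leads are independent. Their squares give a detour on which $h_j\in\{M-1,M-2\}$. None of this enlarges the range of another coordinate. Negative minima are removed in the same way. Treat each $j$ in turn.

(2) For $\phi\in\NN$, take a path from $\BB_Y$ to $\phi\BB_Y$ as in (1), and use $\sum_jh_j$ as height. Steps through face bands at positive height can be lowered as above.

At a peak of height at least two, at least two feet lower the height within the cube. Any lead to one of them is independent of some lead to any other. Moreover, two independent leads to the same foot are both independent of some lead from a third vertex to another such foot. By Lemma \ref{star}, the two descending leads are therefore joined by a sequence in which consecutive leads are independent and use different bands. The resulting detour is lower and stays in the cube.

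We are left with steps at height zero and peaks of height one. By Lemma \ref{star} again, we may subdivide so that the two leads at each peak are independent. Such a peak makes two vertices trade places through $\beta_j$. Up to $\BB_Y$ on both sides, it is the chosen half twist or its inverse.
\end{proof}

\begin{proposition}\label{invariant}
Some coarse class is fixed by $\NN$.
\end{proposition}
\begin{proof}
\textbf{Case (A).} Let $\Delta$ be a reduced graded spine, with edges $E_0,\dots,E_{2g}$ from $a$ to $b$. Join one corner at $a$ to the remaining vertices $c$ by disjoint arcs $L_c$. Let $Y$ be a neighbourhood of $E_0$ and the $L_c$. Let $\beta_j$ follow $E_j$, and attach the face bands in the chosen corner.

The half twists $\hb_{E_j}$ fix $\langle\Delta\rangle$ by Lemma \ref{rotation}. The half twists $\hb_{L_c}$ fix it by Lemma \ref{shift}, applied to $\Delta\cup L_c$. Hence $\BB_Y$ fixes it. A vertex $c$ can pass through any face band without meeting $\Delta$. Now apply Lemma \ref{cube}(2).

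\medskip
\textbf{Case (B).} By Lemma \ref{realise}, there is a one-vertex graded spine whose ends form $g$ consecutive blocks of the shape $E,E',E,E'$. Thicken it to a frame $\Phi_0$, placing the other vertices and the face bands between blocks.

The two bands of the $i$-th block, with a thin collar in $Y$ joining their feet, form a one-holed torus $W_i$ without marked points. Let $\ell_{2i-1},\ell_{2i}$ be its core curves, which meet in one point $o_i$. They have winding numbers $\pm1$ by (W1). By \eqref{change}, a passage through one band of $W_i$ changes the winding number of the core of the other band by $\pm2$, and changes no other $w(\ell_j)$. We may therefore orient the bands so that all core curves have winding number $\pm1$ in every frame $\phi\Phi_0$ with $h(\phi)\in\{0,1\}^{2g}$. Call these frames \emph{balanced}.

We attach a coarse class $\kappa(\Phi)$ to each balanced frame $\Phi$. Choose a vertex $a$ and disjoint arcs $\tau_i$ from $a$ to $o_i$. The arc $\tau_i$ is to run first in the disc $Y'=Y\setminus\bigcup_jW_j$, and then in $W_i$ without crossing the core curves. Dragging each $o_i$ to $a$ along $\tau_i$ turns the core curves into a spine $\Delta$.

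By (W1), the loop obtained from $\ell_j$ has winding number $w(\ell_j)\pm1$. The sign depends on the side of $\ell_j$ from which $\tau_i$ arrives. So exactly one of the four quadrants at $o_i$ makes both loops graded. We require $\tau_i$ to arrive in that quadrant, and put $\kappa(\Phi)=\langle\Delta\rangle$.

\smallskip
\emph{Claim 1: $\kappa(\Phi)$ is independent of the choices.} Any two choices are related by the following three changes. In each, $L$ denotes an arc in $Y'$ from $a$ to another vertex $c$, disjoint from the $\tau_i$.

\emph{Changing $a$ to $c$.} The spine $\hb_L\Delta$ is a valid choice based at $c$. It has the same coarse class, by Lemma \ref{rotation} for $L\subset\Delta\cup L$.

\emph{Moving $\tau_i$ across a vertex $c$.} Take $L$ between the two positions of $\tau_i$. Let $\Gamma_0$ be $\Delta\cup L$ without the two loops of $W_i$. The change is $\rho_{\Gamma_0}^{\pm2}$, so Lemma \ref{rotation} applies.

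\emph{Applying the Dehn twist $\tw$ along $\partial W_i$.} Let $\Delta_i$ consist of the two loops of $W_i$. Let $\tw'$ and $\tw''$ be the twists along the boundaries of neighbourhoods of $\Delta_i$ and $\Delta_i\cup L$. Take all twists with the same handedness as $\hb_L$. Then $\tw'$ acts on $\Delta$ as $\rho_{\Delta_i}^4$, and $\tw''$ acts on $\Delta\cup L$ as $\rho_{\Delta_i\cup L}^6$. By Lemma \ref{rotation}, both fix $\langle\Delta\rangle$, as does $\hb_L$. The lantern relation \cite{FM}, for the three holes $W_i,a,c$, reads
\[
\tw''\,\tw=(\tw'\,\hb_L)^2 .
\]
Hence $\tw$ fixes $\langle\Delta\rangle$. This proves Claim 1.

\smallskip
It follows that $\kappa(\psi\Phi)=\psi\kappa(\Phi)$ for $\psi\in\NN$. We record one consequence. Let $\omega\in\NN$ push a vertex $c$ along an arc in $Y'$ to $\partial W_i$, once around $\partial W_i$, and back. Choose $a\neq c$, and choose the $\tau_j$ to avoid that arc. Then one of $\omega^{\pm1}$ simply moves $\tau_i$ across $c$. Hence
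\begin{equation}\label{omega}
\kappa(\omega^r\Phi)=\kappa(\Phi)\qquad(r\in\Z).
\end{equation}

\emph{Claim 2: if $\pi$ is a passage of $\Phi$, and both $\Phi$ and $\pi\Phi$ are balanced, then $\kappa(\pi\Phi)=\kappa(\Phi)$.} The group $\BB_Y$ fixes $\Phi$, and hence $\kappa(\Phi)$. So it suffices to treat one passage in each double coset. For a face band, a vertex $c\neq a$ can make the passage without meeting $\Delta$, for a suitable choice of the $\tau_i$.

Now let the band belong to $W_i$. Write $\mu$ for its core curve and $\lambda$ for the other one. Join a vertex $c\neq a$ to $\partial W_i$ by an arc in $Y'$, and keep the $\tau_j$ away from it. Let $\pi$ push $c$ along this arc, around a parallel of $\mu$, and back. Then $w(\pi\mu)=w(\mu)$ and $w(\pi\lambda)=-w(\lambda)$.

Choose an arc $\tau$ from $a$ to the required side of $\mu$, avoiding $\lambda$. Continue it along $\mu$ to $o_i$ in each of the two directions. This gives two spines $\Delta^+,\Delta^-$, using the two quadrants on that side of $\mu$. They differ only in the loop coming from $\lambda$. Name them so that $\Delta^+$ is graded.

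Cutting $W_i$ along $\mu$ gives a pair of pants, and $\tau$ ends on one of the two copies of $\mu$. Let $\pi'$ push $c$ around the other copy, avoiding $\tau$, in the direction for which $h(\pi')=h(\pi)$. Then $\pi'\Delta^-$ is a valid choice for $\pi'\Phi$. Since $\pi'$ fixes all the loops common to $\Delta^+$ and $\Delta^-$, rule (S) gives $\kappa(\pi'\Phi)=\kappa(\Phi)$.

In the fundamental group of the pair of pants, the simple loops around the two copies of $\mu$, oriented alike, lie in one double coset of the loop $\partial W_i$. Hence $\pi=\omega^r\pi'\omega^s$ for some $r,s\in\Z$. Apply \eqref{omega} first to the frame $\pi'\Phi$, with $\pi'\omega\pi'^{-1}$ in place of $\omega$, and then to $\Phi$. We get
\[
\kappa(\pi\Phi)=\omega^r\kappa(\pi'\Phi)=\omega^r\kappa(\Phi)=\kappa(\Phi).
\]
This proves Claim 2.

\smallskip
By Lemma \ref{cube}(1), $\kappa$ is constant on balanced frames. So $\psi\kappa(\Phi_0)=\kappa(\psi\Phi_0)=\kappa(\Phi_0)$ for all $\psi\in\NN$.
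\end{proof}

\begin{proof}[Proof of Theorem \ref{flipthm}]
The case $g=0$, $|V|=2$ was settled after Proposition \ref{region}. In cases (A) and (B), Propositions \ref{transitive} and \ref{invariant} show that there is only one coarse class. It remains to find a flip class which is fixed by the shift.

In case (A), take any reduced graded spine. In case (B), use Lemma \ref{realise} to take one with cyclic order $E_1,\dots,E_{2g},E_1,\dots,E_{2g}$. Add an edge to a vertex which it misses, and apply Lemma \ref{shift}.
\end{proof}

\section{Tilting-connected Brauer graph algebras}\label{sec-app}

\begin{theorem}\label{connected}
For a Brauer graph $\G$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\Lambda_\G$ is tilting-connected.
\item $\Lambda_\G[r]$ is an iterated irreducible mutation of $\Lambda_\G$ for some $r\neq0$.
\item $\G$ is not parallel.
\end{enumerate}
\end{theorem}
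\begin{proof}
The implication (i)$\Rightarrow$(ii) is clear.

For (ii)$\Rightarrow$(iii), let $\G$ be parallel. The case $r=1$ is due to Aihara \cite{A2}. Flips preserve the vertex set and bipartiteness, so every dissection flip equivalent to $\G$ is parallel. Such a dissection has no leaf, so no flip changes $d$. By Proposition \ref{dictionary}, the shifts of $\Lambda_\G$ lie in pairwise different mutation classes.

Assume (iii). If $\G$ has one edge, then $\Lambda_\G$ is local, and is tilting-connected by \cite{AI}. Otherwise $\G$ has at least three vertices, or it has two vertices and is not bipartite. By Theorem \ref{flipthm}, every graded dissection is flip equivalent to $\G$. Proposition \ref{dictionary} now gives (i).
\end{proof}

For example, attaching one pendant edge to the digon gives a tilting-connected algebra. It is not tilting-discrete, because its graph has an even cycle \cite{AAC}.

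The classification of tilting complexes holds for parallel graphs as well.

\begin{theorem}\label{classification}
For every Brauer graph $\G$, the map $\Gamma\mapsto T_\Gamma$ is a bijection from the graded dissections of its surface to $\tilt\Lambda_\G$. The induced partial order on graded dissections does not depend on the multiplicities.
\end{theorem}
\begin{proof}
By Proposition \ref{dictionary} and Lemma \ref{lift}, we only have to show that $T_\Gamma$ is tilting for every graded dissection $\Gamma$. If $\G$ has at least two edges and is not parallel, this follows from Theorem \ref{flipthm} and Proposition \ref{dictionary}(3).

In general, attach an edge $L$ with a new leaf $c$ inside the face of some $x\in F$. The resulting graph $\G^+$ is not parallel. We have $\Lambda_\G=e\Lambda_{\G^+}e$, where $e$ is the idempotent of the old edges. Place $c$, and the dual loop $L^*$ around it, in a small disc about $x$ which misses $\Gamma$. Then $\Gamma$ is still graded, and its complex over $\Lambda_{\G^+}$ is induced from $T_\Gamma$.

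Join $c$ to a vertex of $\Gamma$ by an arc $L'$ which is disjoint from $\Gamma$ and crosses $L^*$ once. By Lemma \ref{count}, $\Gamma\cup L'$ is a graded dissection, so its complex is tilting. The simple module $S_L$ satisfies $\Hom^*(T_\Gamma,S_L)=0$ and $\dim\Hom^*(T_{L'},S_L)=1$. By Lemma \ref{complement}(1), $e\Lambda_{\G^+}\in\thick T_\Gamma$. Hence $T_\Gamma$ generates $\Kb(\proj\Lambda_\G)$.
\end{proof}

\begin{corollary}\label{kauer}
Let $\G$ be a Brauer graph which is not parallel. A basic algebra is derived equivalent to $\Lambda_\G$ if and only if it is isomorphic to $\Lambda_{\G'}$ for some $\G'$ obtained from $\G$ by Kauer moves.

If $\G$ has at least two edges, these $\G'$ are exactly the Brauer graphs which have the same numbers of vertices, edges and faces as $\G$, have the same multisets of perimeters and of multiplicities, and are bipartite if and only if $\G$ is.
\end{corollary}
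\begin{proof}
The endomorphism algebra of an irreducible mutation of a Brauer graph algebra is the algebra of the corresponding Kauer move \cite{K,AAC}. So the first statement follows from Theorem \ref{connected}. The listed data are complete derived invariants of non-local Brauer graph algebras \cite[Theorem A]{OZ}, and such an algebra determines its Brauer graph \cite[Lemma 3.1]{AZ}. This gives the second statement.
\end{proof}

We finish with a comparison in terms of the Cartan matrix of $\Lambda_\G$. Its rank is that of the unsigned incidence matrix of $\G$, so it has rank one exactly when all edges have the same endpoints. By \cite{AAC}, a Brauer graph algebra is tilting-discrete if and only if its Cartan matrix has full rank. By Theorem \ref{connected}, a non-local one is tilting-connected if and only if that rank is at least two. For parallel graphs we have shown that there are infinitely many mutation classes, but we have not classified them.

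\end{document}
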